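# Norm one tori of coprime tensor products: a proof by change of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ and $B$ be étale algebras such that the degrees of all their field factors have greatest common divisor 1. Florence, Hoshi and Yamasaki proved that if the norm one tori $T_A$ and $T_B$ are stably (resp. retract) rational, then so are $T_{A\otimes B}$ and $T_A\otimes T_B$. We give a short proof that uses no flabby resolutions. Solving one pair of linear equations in two ways shows, with no rationality hypothesis, that $T_{A\otimes B}$ is stably birational to $T_A\times T_B$. The same computation proves their theorem on tensor products of arbitrary tori.

## 1. Introduction

Let $k$ be any field. For a nonzero étale $k$-algebra $A$, put $R_A=R_{A/k}(\mathbb G_m)$, and let $T_A$ be the kernel of the norm $\mathrm{Nm}\colon R_A\to\mathbb G_m$. The tensor product of two tori is the torus whose character lattice is the tensor product of their character lattices.

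Write $A=\prod A_i$ and $B=\prod B_j$, where $A_i$ and $B_j$ are fields of degrees $m_i$ and $n_j$ over $k$. Our hypothesis is
$$\gcd(m_i,n_j\mid \text{all } i,j)=1. \tag{$*$}$$

### Known results

The following is the main theorem of Florence, Hoshi and Yamasaki [FHY, abstract and §7].

**Theorem A.** *Assume $(*)$. If $T_A$ and $T_B$ are stably (resp. retract) $k$-rational, then so are $T_{A\otimes B}$ and $T_A\otimes T_B$. In particular, if $k$ is a global field, the Hasse norm principle then holds for $A\otimes B$.*

They deduce it from a second result [FHY, Theorem 6.15]. They define the *permutation order* of a Galois lattice $M$ as the least $d\ge1$ such that $d\cdot\mathrm{id}_M$ factors through a permutation lattice.

**Theorem B.** *Let $S_1,S_2$ be stably (resp. retract) $k$-rational tori whose character lattices have coprime permutation orders. Then $S_1\otimes S_2$ is stably (resp. retract) $k$-rational.*

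To my knowledge, the proof in [FHY] is the only previous one. It identifies the permutation order with the order of a flabby resolution in an Ext group, and constructs a flabby resolution of a tensor product from a four-term exact sequence. The rationality criteria of Endo–Miyata and Saltman then give Theorem B. A computation of the permutation orders of norm one tori settles $T_A\otimes T_B$. Finally, isomorphism (2) below passes from $T_A\otimes T_B$ to $T_{A\otimes B}$.

### What is new

We treat $T_{A\otimes B}$ first, and directly.

**Theorem 1.** *Assume $(*)$. There are isomorphisms of $k$-tori*
$$T_{A\otimes B}\times R_A\times R_B\;\cong\;T_A\times T_B\times R_{A\otimes B}\times\mathbb G_m, \tag{1}$$
$$T_{A\otimes B}\times(T_A\otimes T_B)\;\cong\;(T_A\otimes R_B)\times(R_A\otimes T_B). \tag{2}$$
*In particular, $T_{A\otimes B}$ is stably birational to $T_A\times T_B$.*

The new ingredient is (1). For fields of degrees $m,n$ with $um+vn=1$, both sides of (1) are the torus of solutions of
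$$\mathrm{Nm}(x)=\mathrm{Nm}(z)\,w^{um},\qquad \mathrm{Nm}(y)=\mathrm{Nm}(z)\,w^{-vn},$$
where $(x,y,z,w)\in R_A\times R_B\times R_{A\otimes B}\times\mathbb G_m$. Solving for $x,y$ gives the right side, and solving for $z,w$ gives the left side. Isomorphism (2) is due to [FHY, §5.2 and §7], and we reprove it in a few lines.

Theorem A follows from Theorem 1 and elementary properties of rationality (§§2–3). This proof needs no flabby lattices, orders of extensions, permutation orders or Theorem B. It also gives converse statements (Corollary 3).

The last two sections are not needed for Theorem A. Section 4 derives Theorem B from the same lemma. Section 5 shows that, for algebras of coprime dimensions over an infinite field, rationality itself passes from $T_A$ and $T_B$ to $T_{A\otimes B}$.

The device of describing one kernel in two ways comes from the proof of Schanuel's lemma. Here it gives an equivariant version of the equivalence of the integer matrices $\mathrm{diag}(m,n)$ and $\mathrm{diag}(mn,1)$. Other isomorphisms between norm one tori up to quasi-trivial factors appear in [E, Proposition 1.3] and [HKO, §§3–4].

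## 2. The change of variables

A *lattice* is a free abelian group of finite rank with a continuous action of $\Gamma=\mathrm{Gal}(k_s/k)$. Maps of lattices are equivariant. We abbreviate $U\otimes_{\mathbb Z}V$ to $UV$.

**Lemma 2.** *Let $f\colon U\to U'$, $s\colon U'\to U$, $g\colon V\to V'$ and $t\colon V'\to V$ be maps of lattices. Suppose that $fs=a\cdot\mathrm{id}$ and $gt=b\cdot\mathrm{id}$ for integers $a,b$ with $a+b=1$. Put $M=\ker f$, $N=\ker g$ and $K=\ker(f\otimes g)$. Then*
$$K\oplus UV'\oplus U'V\;\cong\;MV'\oplus U'N\oplus UV\oplus U'V', \tag{3}$$
$$K\oplus MN\;\cong\;MV\oplus UN. \tag{4}$$

*Proof.* Let $f,s$ act on the first factor of a tensor product and $g,t$ on the second. Thus $f$ and $s$ commute with $g$ and $t$. Tensoring with a lattice preserves kernels.

*Proof of (3).* Let $W$ be the lattice of all $(x,y,z,w)\in UV'\oplus U'V\oplus UV\oplus U'V'$ such that
$$fx=fgz+aw,\qquad gy=fgz-bw. \tag{5}$$
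These equations say that $f(x-gz-sw)=0$ and $g(y-fz+tw)=0$. Hence
$$(x,y,z,w)\longmapsto(x-gz-sw,\;\,y-fz+tw,\;\,z,\;\,w)$$
is an isomorphism from $W$ onto the right side of (3).

Now apply to (5) the matrix $\begin{pmatrix}1&-1\\ b&a\end{pmatrix}$, which has determinant 1. We get the equivalent system
$$fx-gy=w,\qquad b\,fx+a\,gy=fgz.$$
The first equation determines $w$. The second says that $fg(z-tx-sy)=0$. Hence
$$(x,y,z,w)\longmapsto(z-tx-sy,\;\,x,\;\,y)$$
is an isomorphism from $W$ onto the left side of (3).

*Proof of (4).* The kernels of $f$ and $g$ on $UV$ are $MV$ and $UN$. Both lie in $K$, and their intersection is $MN$. So it suffices to find a section of the sum map $MV\oplus UN\to K$. For $z\in K$, put
$$z_1=az-sfz+tgz,\qquad z_2=bz+sfz-tgz.$$
Then $fz_1=tfgz=0$, $gz_2=sfgz=0$ and $z_1+z_2=z$. Thus $z\mapsto(z_1,z_2)$ is a section. ∎

## 3. Proof of Theorems 1 and A

*Proof of Theorem 1.* Taking cocharacters is an equivalence from tori to lattices. It respects direct products and tensor products.

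Let $X=\mathrm{Hom}_k(A,k_s)$ and $Y=\mathrm{Hom}_k(B,k_s)$. Their $\Gamma$-orbits $X_i$ and $Y_j$ have sizes $m_i$ and $n_j$. The norms of $A$ and $B$ correspond to the augmentation maps
$$f\colon\mathbb Z[X]\to\mathbb Z,\qquad g\colon\mathbb Z[Y]\to\mathbb Z.$$
The norm of $A\otimes B$ corresponds to $f\otimes g$. So $\ker f$, $\ker g$ and $\ker(f\otimes g)$ are the cocharacter lattices of $T_A$, $T_B$ and $T_{A\otimes B}$.

By $(*)$, there are integers $u_i,v_j$ such that $a=\sum u_im_i$ and $b=\sum v_jn_j$ satisfy $a+b=1$. Define $s\colon\mathbb Z\to\mathbb Z[X]$ and $t\colon\mathbb Z\to\mathbb Z[Y]$ by
$$s(1)=\sum_i u_i\sum_{x\in X_i}[x],\qquad t(1)=\sum_j v_j\sum_{y\in Y_j}[y].$$
Then $fs=a$ and $gt=b$. With $U'=V'=\mathbb Z$, isomorphisms (3) and (4) are exactly (1) and (2). ∎

Recall that a torus $S$ is *stably rational* if some $S\times\mathbb A^r$ is birational to an affine space. It is *retract rational* if the identity of some dense open $O\subset S$ factors through an open subset $O'$ of an affine space. Fix one of these two properties, and call a torus *good* if it has that property. We use three standard facts.

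* **(G1)** Every $R_A$ is good.
* **(G2)** If $S'$ is good, then $S\times S'$ is good if and only if $S$ is. In the retract case, every direct factor of a good torus is good.
* **(G3)** If $S$ is good, then so is $S\otimes R_B$.

For completeness, here are the reasons. The torus $R_A$ is open in an affine space, which gives (G1).

The torus $S\otimes R_B$ is the Weil restriction $R_{B/k}(S\times_kB)$, since $M\otimes\mathbb Z[\Gamma/\Delta]\cong\mathrm{Ind}_\Delta^\Gamma M$ for any lattice $M$ and open subgroup $\Delta$. Base change and étale Weil restriction are functors that preserve products, affine spaces and dense open immersions. This gives (G3).

In (G2), closure under products and cancellation of a stably rational factor are immediate from the definitions. For the retract case, let a dense open $O\subset S\times S'$ be a retract of $O'$ as above. If $k$ is infinite, then $O'$ has a $k$-point, so $O$ has a $k$-point $(p,p')$. The slice $\{x\in S:(x,p')\in O\}$ is dense and open in $S$, and it is a retract of its inverse image under $O'\to O\to S$. If $k$ is finite there is nothing to prove, since every $k$-torus has a cyclic splitting field and is therefore retract rational ([EM75, Theorem 1.5], [CTS, Proposition 7.4]).

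*Proof of Theorem A.* Suppose that $T_A$ and $T_B$ are good. By (G1) and (G2), the right side of (1) is good, and hence so is $T_{A\otimes B}$. By (G3) and (G2), the right side of (2) is good, and hence so is $T_A\otimes T_B$.

The last assertion follows, as in [FHY], from two classical results over global fields. A retract rational torus has trivial Tate–Shafarevich group [V, §11.6]. The Tate–Shafarevich group of $T_C$ vanishes exactly when the Hasse norm principle holds for the étale algebra $C$ ([O], [PR, §6.3]). ∎

Isomorphism (1) and facts (G1), (G2) also give the following.

**Corollary 3.** *Assume $(*)$.*

1. *$T_{A\otimes B}$ is retract rational if and only if both $T_A$ and $T_B$ are.*
2. *If two of $T_A$, $T_B$, $T_{A\otimes B}$ are stably rational, then so is the third.*

The converse in [FHY, §7] assumes instead that the splitting fields of $A$ and $B$ are linearly disjoint. Part 2 reduces the failures of stable rationality in Table 5 of [FHY], some of which are checked there by computer, to the previously known cases in their Table 3.

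## 4. Proof of Theorem B

In this section we use character lattices, and call a lattice good if its torus is good. Permutation lattices correspond to the tori $R_A$. So (G3) says that the tensor product of a good lattice and a permutation lattice is good.

Let $M,N$ be the character lattices of $S_1,S_2$. By hypothesis there are integers $a,b$ with $a+b=1$ such that $a\cdot\mathrm{id}_M$ and $b\cdot\mathrm{id}_N$ factor through permutation lattices $P_1$ and $P_2$.

*Retract case.* The identity $a+b$ of $MN$ factors through $P_1N\oplus MP_2$. So $MN$ is a direct summand of a good lattice, and it is good by (G2).

*Stable case.* We use the classical criterion that a torus is stably rational if and only if its character lattice is the kernel of a surjection between permutation lattices ([EM73, Theorem 1.6], [V, §4]). Write $M=\ker(f\colon U\to U')$ and $N=\ker(g\colon V\to V')$ in this way. Let $G$ be a finite quotient of $\Gamma$ through which all the actions factor.

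The lattice $\mathrm{Hom}_{\mathbb Z}(U',P_1)$ is a permutation lattice, so its $H^1$ vanishes by Shapiro's lemma. Since $a\cdot\mathrm{id}_M$ factors through $P_1$, the integer $a$ kills the last term of the exact sequence
$$\mathrm{Hom}_G(U',U)\to\mathrm{Hom}_G(U',U')\to H^1(G,\mathrm{Hom}_{\mathbb Z}(U',M)).$$
Hence $fs=a\cdot\mathrm{id}$ for some $s\colon U'\to U$. Likewise $gt=b\cdot\mathrm{id}$ for some $t\colon V'\to V$.

Now apply Lemma 2 and (G1)–(G3). In (3), every summand other than $K$ is good, so $K$ is good. Then in (4), every summand other than $MN$ is good, so $MN$ is good. ∎

## 5. A complement: rationality

In this section $m=\dim A$ and $n=\dim B$ are coprime. We return to cocharacter lattices and to the notation of §3. Put
$$\nu_X=\sum_{x\in X}[x],\qquad I_X=\ker f,\qquad J_X=\mathbb Z[X]/\mathbb Z\nu_X,$$
and similarly for $Y$. Let $Q(A,B)$ be the quotient of $R_{A\otimes B}$ by the subtorus generated by $R_A$ and $R_B$. Its cocharacter lattice is $J_X\otimes J_Y$.

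Klyachko's theorem states that $Q(A,B)$ is rational when $k$ is infinite and $\gcd(m,n)=1$ ([K]; see [FvG, Theorem 2.1]).

**Theorem 4.** *If $\gcd(m,n)=1$, then $T_{A\otimes B}$ is birational to $T_A\times T_B\times Q(A,B)$. In particular, if $k$ is infinite and $T_A$ and $T_B$ are rational, then $T_{A\otimes B}$ is rational.*

*Proof.* Write $Q=Q(A,B)$ and $um+vn=1$. Take $s(1)=u\nu_X$ and $t(1)=v\nu_Y$, and let $K=\ker(f\otimes g)$.

Let $H$ be the kernel of the projection $\pi\colon\mathbb Z[X]\otimes\mathbb Z[Y]\to J_X\otimes J_Y$. It is the image of the map
$$h\colon\mathbb Z[X]\oplus\mathbb Z[Y]\to\mathbb Z[X]\otimes\mathbb Z[Y],\qquad h(x,y)=x\otimes\nu_Y+\nu_X\otimes y.$$
The kernel of $h$ is generated by $(\nu_X,-\nu_Y)$. The invariant form $(x,y)\mapsto u\,fx-v\,gy$ takes the value 1 on this generator. So $H$ is isomorphic to a direct summand of $\mathbb Z[X]\oplus\mathbb Z[Y]$. Thus the kernel of $R_{A\otimes B}\to Q$ is a direct factor of $R_A\times R_B$. By Hilbert's Theorem 90 over $k(Q)$, the map $R_{A\otimes B}\to Q$ has a rational section $\eta$.

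The endomorphism $\rho=1-sf-tg$ of $\mathbb Z[X]\otimes\mathbb Z[Y]$ satisfies $fg\rho=0$ and $\pi\rho=\pi$. So $\pi|_K$ is surjective, and $\rho\eta$ is a rational section of $T_{A\otimes B}\to Q$. Therefore $T_{A\otimes B}$ is birational to the product of $Q$ and the torus with cocharacter lattice $H\cap K$.

Finally, $fg\,h(x,y)=n\,fx+m\,gy$. This vanishes exactly when $(fx,gy)\in\mathbb Z(m,-n)$, that is, when
$$(x,y)\in(I_X\oplus I_Y)\oplus\mathbb Z(\nu_X,-\nu_Y).$$
Hence $H\cap K\cong I_X\oplus I_Y$, which is the cocharacter lattice of $T_A\times T_B$. ∎

Voskresenskii conjectured that stably rational tori are rational. Theorem 4 gives the following case, which I have not seen recorded.

**Corollary 5.** *If $E/k$ is a finite Galois extension and $T_E$ is stably rational, then $T_E$ is rational.*

*Proof.* If $G=\mathrm{Gal}(E/k)$ is cyclic, then $T_E\cong R_E/\mathbb G_m$ by Hilbert's Theorem 90, and this torus is open in a projective space. Otherwise $k$ is infinite, and the Endo–Miyata classification [EM75, Theorem 2.3] gives
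$$G=C_l\times\langle\sigma,\tau\mid\sigma^n=\tau^{2^d}=1,\ \tau\sigma\tau^{-1}=\sigma^{-1}\rangle,$$
where $l,n$ are odd and coprime, $n\geq3$ and $d\ge1$.

Let $A$ and $B$ be the fixed fields of $\langle\sigma\rangle$ and $C_l\times\langle\tau\rangle$. Their degrees $2^dl$ and $n$ are coprime, and $E=A\otimes B$. The extension $A/k$ is cyclic, so $T_A$ is rational.

The torus $T_B$ is also rational, by the following argument of [L, Proposition 4.5] and [FHY, §5.3]. Identify $Y$ with $\mathbb Z/n$, so that $\sigma[i]=[i+1]$, $\tau[i]=[-i]$, and $C_l$ acts trivially. The map $[i]\mapsto[i+1]-[i-1]$ commutes with $\sigma$ and anticommutes with $\tau$. Since $n$ is odd, it induces a bijection $J_Y\to I_Y$. Hence $T_B\cong Q(B,D)$, where $D$ is the quadratic field fixed by $C_l\times\langle\sigma,\tau^2\rangle$. This torus is rational by Klyachko's theorem.

Theorem 4 now shows that $T_E$ is rational. ∎
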